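\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
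\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Klt singularities in large characteristic]{On the rationality of klt singularities of arbitrary dimension in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming resolution of singularities, the Minimal Model Program, and Birkar's two boundedness theorems in large characteristic, we prove that klt singularities of any fixed dimension are rational and Cohen-Macaulay once the characteristic is large enough. Under the same assumptions we prove Kawamata-Viehweg vanishing for all varieties of Fano type. The bound on the characteristic depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, Kawamata log terminal (klt) singularities are rational, and hence Cohen-Macaulay. Much of birational geometry rests on this fact, which is a consequence of Kawamata-Viehweg vanishing. It fails in every positive characteristic $p$ (\cite{Tot19}, \cite{Yas19}), but the dimensions of the known counterexamples grow with $p$.

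Hacon and Witaszek proved that klt threefold singularities are rational for $p\gg0$ (\cite{HW17}), using the vanishing theorem of Cascini, Tanaka and Witaszek for log del Pezzo surfaces (\cite{CTW17}). The optimal bound is $p>5$ (\cite{ABL22}). Recently Jiang proved Kawamata-Viehweg vanishing for threefolds of Fano type for $p\gg0$ (\cite{Jia26}). The basic question behind these results is whether the same holds in every fixed dimension (see \cite{Tot19}).

We show that a positive answer follows from the standard conjectures of birational geometry. Our theorems are \emph{conditional} on the following two statements, which we do not prove. Here and below, $k$ is an algebraically closed field.

\begin{itemize}
\item[$(\mathrm M_n)$] In dimension at most $n$, in characteristic zero and in all sufficiently large characteristics, projective log resolutions exist and can be chosen to be isomorphisms over the snc locus. Moreover, the Minimal Model Program (MMP) holds for lc pairs projective over a quasi-projective base. This means the cone and contraction theorems, existence and termination of flips, and abundance.
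\item[$(\mathrm B_n)$] (a) There is $N$ such that, for $p\gg0$, every projective $k$-variety $X$ of Fano type and dimension at most $n$ carries an lc pair $(X,B)$ with $N(K_X+B)\sim0$.

(b) For every $\epsilon>0$ there is $m$ with the following property. Let $p>m$, let $K/k$ be a finitely generated field extension, and let $(X,\Delta)$ be an $\epsilon$-lc log Fano pair with $H^0(X,\cO_X)=K$ and $\dim X+\trdeg_kK\le n$. Then $X$ is cut out in $\mathbb P^m_K$ by equations of degree at most $m$.
\end{itemize}

In characteristic zero, the two parts of $(\mathrm B_n)$ are Birkar's theorems (\cite{Bir19}, \cite{Bir21}). For threefolds over $k$ they are due to Liu and Jiang (see \cite{Jia26}). Resolution in large characteristic has been announced in \cite{JS26}, and abundance in characteristic zero in \cite{OAI26}.

\begin{theorem}\label{thm:main}
Assume $(\mathrm M_n)$ and $(\mathrm B_{n-1})$. There is $p_0(n)$ such that if $(X,\Delta)$ is a klt pair of dimension at most $n$ over $k$ of characteristic $p>p_0(n)$, then $X$ is Cohen-Macaulay and has rational singularities. Moreover, $\cO_X(D)$ is Cohen-Macaulay for every $\Q$-Cartier Weil divisor $D$.
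\end{theorem}

It is deduced from the following vanishing theorem.

\begin{theorem}\label{thm:KV}
Assume $(\mathrm M_n)$ and $(\mathrm B_n)$. There is $p_0'(n)$ with the following property. Let $X$ be a projective variety of Fano type and dimension at most $n$ over $k$ of characteristic $p>p_0'(n)$. Let $(X,\Delta)$ be klt, and let $D$ be a $\Q$-Cartier Weil divisor with $D-(K_X+\Delta)$ nef and big. Then $H^i(X,\cO_X(D))=0$ for $i>0$.
\end{theorem}

Hypothesis $(\mathrm B_n)$ bounds only $\epsilon$-lc Fano varieties. The theorems put no restriction on discrepancies, Cartier indices or multiplicities, so the varieties they cover are unbounded, and spreading out does not apply to them. Induction on the dimension is not enough either, because adjunction leads from Fano varieties to Calabi-Yau varieties, for which no vanishing theorem is known in arbitrary dimension. Our main new result, Theorem \ref{thm:sources}, shows that the Calabi-Yau varieties which actually arise are bounded, together with all the contractions that the argument needs.

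Section 2 fixes terminology. Section 3 extends the restriction sequence of \cite{HW17} to all dimensions and proves relative vanishing. Section 4 proves the boundedness theorem, and Section 5 proves Theorems \ref{thm:main} and \ref{thm:KV}. Section 6 gives two applications.

\subsection{Sketch of the proof}
Vanishing in dimension $d-1$ gives the local and relative statements in dimension $d$. It also gives vanishing on a $d$-dimensional variety $Y$ of Fano type if some member of $|-K_Y|_\Q$ is not lc. Suppose that there is no such member, and fix a complement $B$ of bounded index.

Write $D=K_Y+\ce L$, and lower the coefficients of $L$ along the lc places of $(Y,B)$. The cohomology changes by groups of the same form on those places. Repeating this leads to the minimal lc strata, or \emph{sources}, which are klt Calabi-Yau pairs.

To bound the sources, we use regular functions on $Y\setminus\Supp B$ to construct a fibration $Y\to F$ over a bounded Fano variety. The sources of its generic fibre are bounded by induction, and a canonical bundle formula bounds their total spaces over $F$. The divisor $L$ may still be arbitrarily complicated. However, after a translation by an abelian variety acting on the generic fibre, it is controlled by finitely many bounded semiample divisors. Bounded objects lift to $W_2(k)$, and the theorem of Deligne and Illusie applies.

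The idea of lifting the bounded cases comes from \cite{CTW17}, and complements are used for a similar purpose in \cite{Jia26}. Sources and the links between them are due to Koll\'ar (\cite[Section 4.4]{Kol13}). The use of translations is modelled on work on the cone conjecture (\cite{Kaw97}, \cite{Li23}).

\section{Preliminaries}

We assume $(\mathrm M_n)$ throughout, and take $p>5$ large enough for it to apply. We follow the terminology of \cite{Kol13}. Varieties are quasi-projective over $k$ or over a finitely generated extension $K$ of $k$. In the second case they are generic fibres of $k$-varieties of dimension at most $n$, so the MMP applies to them. Divisors have rational coefficients unless stated otherwise, and Weil divisors are integral. We write $\Phi=\Phi^+-\Phi^-$ for the positive and negative parts of a divisor, and $a(E)$ for the log discrepancy. A dlt modification is $\Q$-factorial and extracts only lc places. It can be chosen to contain any given finite set of them.

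A \emph{general member} of a semiample divisor is one whose addition to a given lc sub-pair at most halves the log discrepancies. It exists by \cite{Tan17}, applied to twice the divisor on a log resolution.

We identify an $\R$-Cartier divisor $L$ with its pullbacks to higher models. Thus $L$ has a coefficient $L(E)$ along every divisor $E$ over the variety, and a \emph{trace} $L_X$ on every model $X$. We write $M\le L$ if $M(E)\le L(E)$ for all $E$. If $L$ is nef over $X$ and $L_X$ is $\R$-Cartier, then $L\le L_X$ by the negativity lemma.

\subsection{Adjoint divisors}
Let $f\colon X\to T$ be projective with $X$ $\Q$-factorial. A Weil divisor $D$ is \emph{adjoint} over $T$ if $D\equiv_TK_X+\Delta$, where $(X,\Delta)$ is klt and $\Delta$ is big over $T$. Equivalently, $D-(K_X+\Delta)$ is nef and big over $T$ for some klt pair $(X,\Delta)$. We consider the following statements for $\dim X\le d$.

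\begin{itemize}
\item[$(\mathrm V_d)$] If $X$ is $\Q$-factorial and of Fano type over $T$, and $D$ is adjoint over $T$, then $R^if_*\cO_X(D)=0$ for $i>0$.
\item[$(\mathrm R_d)$] The same holds when $\dim f(X)>0$.
\item[$(\mathrm C_d)$] If $(X,\Delta)$ is klt, $D$ is a Weil divisor, and $D+\Delta'$ is $\Q$-Cartier for some $0\le\Delta'\le\Delta$, then $\cO_X(D)$ is Cohen-Macaulay.
\end{itemize}

They hold for $d=2$ by \cite{ABL22} and \cite[Theorem 3.3]{Tan18}.

\begin{proposition}[{\cite[Proposition 2.2]{HW17}}]\label{prop:CM}
Let $g\colon X\to X'$ be a proper birational morphism of normal varieties. If $\cO_X(D)$ is Cohen-Macaulay, and both $\cO_X(D)$ and $\cO_X(K_X-D)$ have no higher direct images, then $g_*\cO_X(D)$ is Cohen-Macaulay.
\end{proposition}

Suppose that $X'$ is $\Q$-factorial, that $D\equiv_{X'}K_X+\Delta$ with $\Delta\ge0$, and that the $g$-exceptional divisors have positive log discrepancy for $(X',g_*\Delta)$. Then $D-g^*g_*D$ has coefficients greater than $-1$, and so
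\begin{equation}\label{eq:push}
g_*\cO_X(D)=\cO_{X'}(g_*D).
\end{equation}

\subsection{Calabi-Yau pairs and cuts}
Fix an even integer $N$. A \emph{Calabi-Yau pair} is a projective lc pair $(X,B)$ with $N(K_X+B)\sim0$. We also write $B$ for the crepant transform on other models. An lc place $S$, realised on a dlt modification and normalised, is again a Calabi-Yau pair by adjunction. A \emph{source} of $(X,B)$ is a klt pair reached by taking lc places repeatedly.

\begin{lemma}\label{lem:monomial}
Let $S$ be an lc place of $(X,B)$, and let $E$ be an lc place of $S$. There are lc places $E_m$ of $(X,B)$, for $m\ge1$, with the following property. If $D\ge0$ is $\Q$-Cartier on $X$ and $D(S)=0$, then $D(E_m)\le D|_S(E)$, with equality for $m\gg0$.
\end{lemma}

\begin{proof}
The lc places of an snc pair are monomial. Hence, on a suitable log resolution, $E$ is a component of $S\cap S'$ for some lc place $S'$. Let $E_m$ be the monomial valuation at $E$ with weights $(m,1)$ on $(S,S')$.
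\end{proof}

A model $X'$ of $X$ is \emph{admissible} if each of its prime divisors is a divisor on $X$ or an lc place. Let $L$ be semiample on $X$. A \emph{cut} of $L$ is a semiample divisor $M\le L$ on an admissible model $X'$ such that $(L-M)_{X'}$ is supported on $\fl B$. A cut of a cut is a cut.

Let $\Gamma\ge0$ be a nonzero divisor supported on $\fl B$ on a dlt modification. Run a $(K_X+B-\epsilon\Gamma)$-MMP with scaling of $L$. It ends with a Mori fibre space at the pseudo-effective threshold $\tau$ of $L-t\Gamma$. It divides $[0,\tau]$ into finitely many intervals, on each of which $L-t\Gamma$ is semiample on a fixed admissible model. We denote these cuts by $P(L-t\Gamma)$. They are the moving parts of $|L-t\Gamma|_\Q$. Every cut $M$ equals $P(L-\Gamma)$ for $\Gamma=(L-M)_{X'}$.

We say that $X$ is of \emph{klt type} if it carries a klt pair.

\begin{lemma}\label{lem:cuts}
Let $(X,B)$ be a Calabi-Yau pair, and let $L$ be semiample on $X$.
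\begin{enumerate}
\item Let $S$ be an lc place such that $H^0(X,mL)\to H^0(S,mL|_S)$ is surjective for sufficiently divisible $m$. Then every cut of $L|_S$ is the restriction of a cut of $L$.
\item Assume that $X$ is of klt type and $L$ is ample. Let $M$ be a cut on an admissible model $X'$, and let $X'\to T$ be the contraction it defines. Then $X'$ is of Fano type over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cut is defined by imposing multiplicities along finitely many lc places $E$ of $S$. Impose the same multiplicities along the places $E_m$. The restriction of any section satisfying these conditions is a section of the given cut. Conversely, lift finitely many sections generating a multiple of the given cut. For $m\gg0$ the lifts satisfy the conditions along the $E_m$.

(2) Choose a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_\Q cL$ and $c>0$. On a common log resolution consider
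\[
(1-\eta)B+\eta\Theta-\epsilon(L-M)+(\epsilon-\eta c)L',\qquad 0<\eta\ll\epsilon\ll1,
\]
where $B$ and $\Theta$ are the crepant transforms and $L'$ is a general member of $L$. This defines a klt sub-pair with log canonical class $\epsilon M$. Its trace on $X'$ is effective and big.
\end{proof}

\subsection{Bounded sequences}
We will argue by contradiction with sequences of objects over fields $K_i$ of characteristics $p_i\to\infty$. We fix a non-principal ultrafilter and drop the index $i$. All assertions are meant for almost all $i$, so a choice among finitely many possibilities may be taken to be constant.

A sequence of projective schemes, divisors or maps is \emph{bounded} if it is given by equations of bounded degree in a fixed projective space, with constant coefficients in the case of divisors. Equivalently, it comes from an object over the ultraproduct $\KK$ of the $K_i$, a field of characteristic zero. Any construction of finite type over $\KK$ spreads out over a smooth $\Z$-scheme, and so gives a bounded sequence. In this way we apply characteristic zero results to bounded objects. If $F$ is a bounded variety, the ultraproduct of the fields $K_i(F_i)$ is a regular extension of $\KK(F)$ (see \cite{vdDS84}).

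\begin{lemma}\label{lem:DI}
Let $(Z,\Delta)$ be a projective klt pair over $k$ with $(Z,\Supp\Delta)$ bounded. Let $A$ be $\Q$-Cartier, with $\{A\}\le\Delta$ and $A-(K_Z+\Delta)$ ample. Then $H^i(Z,\cO_Z(\fl A))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Take a bounded log resolution $\pi\colon W\to Z$ with an effective, exceptional, $\pi$-anti-ample divisor $E$. The variety $W$ lifts to $W_2(k)$ together with the exceptional divisors and the strict transform of $\Supp\Delta$. The fractional part of the ample divisor $A'=\pi^*(A-K_Z-\Delta)-\epsilon E$ is supported on these. Hence $K_W+\ce{A'}$ has no higher cohomology, by Hara's version of the Deligne-Illusie theorem (\cite[Corollary 3.8]{Har98}). Twisting by ample divisors from $Z$ shows that it has no higher direct images either. Its direct image is $\cO_Z(\fl A)$, as $(Z,\Delta)$ is klt.
\end{proof}

\section{The restriction sequence and relative vanishing}

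In this section $3\le d\le n$, and we assume $(\mathrm V_{d-1})$ and $(\mathrm C_{d-1})$ over $k$.

\begin{proposition}\label{prop:restriction}
Let $(X,S)$ be a $\Q$-factorial plt pair of dimension at most $d$, with $S$ prime, and let $D$ be a Weil divisor. Then $S$ is normal, $\cO_X(D)$ is Cohen-Macaulay along $S$, and
\[
0\to\cO_X(D-S)\to\cO_X(D)\to\cO_S(\fl{D|_S})\to0
\]
is exact. Moreover, $\{D|_S\}\le\Diff_S(0)$.
\end{proposition}

Here $D$ is first moved in its linear equivalence class so that $D(S)=0$.

\begin{proof}
Let $\nu\colon S^\nu\to S$ be the normalisation, and put $\cQ(D)=\cO_X(D)/\cO_X(D-S)$. There is a natural inclusion $\cQ(D)\subseteq\nu_*\cO_{S^\nu}(\fl{D|_{S^\nu}})$. At points of codimension at most two in $X$ it is an equality, and the last assertion holds, by \cite[Lemma 3.3 and the proof of Proposition 3.1]{HW17}. Thus the larger sheaf is Cohen-Macaulay by $(\mathrm C_{d-1})$. We prove equality at $y\in S$, for all $D$, by induction on $c=\dim\cO_{X,y}$.

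Let $c=3$. Over $y$, the pair $(S^\nu,\Diff(0))$ is a two-dimensional klt pair with standard coefficients. We claim that it is strongly $F$-regular. The exceptional curve of a plt blow-up is a log Fano conic with standard coefficients. Its boundary points have degree at most three, and so are separable. As $p>5$, this pair is globally $F$-regular (\cite{Wat91}), and the claim follows from \cite[Lemma 2.10]{HW17}. By \cite[Theorem A]{Das15}, $X$ is strongly $F$-regular at $y$. Its divisorial sheaves are then $S_3$ at $y$ (\cite[Proposition 2.7]{HW17}). So $\cQ(D)$ is $S_2$ there, and equality holds.

Let $c\ge4$. We use a Lefschetz-type argument (cf.\ \cite{Kol13b}). The two sheaves agree on the punctured spectrum, and the larger has depth at least three. Hence $H^2_y(\cQ(D))=0$, and $H^2_y(\cO_X(D-S))\to H^2_y(\cO_X(D))$ is surjective for all $D$. So a local equation $t$ of a multiple of $S$ acts surjectively on $H^2_y(\cO_X(D))$. This module has finite length, because $\cO_X(D)$ is $S_2$ and $c\ge3$. It therefore vanishes. Then $H^1_y(\cQ(D))=0$, which gives equality.

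Taking $D=0$ shows that $S$ is normal. Finally, $\cO_X(D)/t$ is an iterated extension of the Cohen-Macaulay sheaves $\cQ(D-jS)$.
\end{proof}

Let $(X,S+\Delta)$ be plt, and write $D=K_X+S+\Delta+A$. Then
\begin{equation}\label{eq:piece}
\cQ(D)=\cO_S(K_S+\Delta_S+A|_S),\qquad 0\le\Delta_S\le\Diff_S(\Delta).
\end{equation}
Applying $(\mathrm V_{d-1})$ on a small $\Q$-factorialisation of $S$ gives the following.
\begin{itemize}
\item[$(*)$] If $S$ is of Fano type over $T$ and $A|_S$ is nef and big over $T$, then $\cQ(D)$ has no higher direct images on $T$.
\end{itemize}

\begin{proposition}\label{prop:relative}
The statements $(\mathrm R_d)$ and $(\mathrm C_d)$ hold. Moreover, $(\mathrm V_d)$ holds for every projective $X$ such that $(X,B')$ is not lc for some $0\le B'\sim_\Q-K_X$.
\end{proposition}

\begin{proof}
\emph{Step 1. Divisorial sheaves on a $\Q$-factorial klt variety $X$ are Cohen-Macaulay.} This step follows \cite{HW17}. Fix $x\in X$. By tie breaking (\cite[Proposition 8.7.1]{Kol07}), there is an lc pair near $x$ with a unique lc place $S$, whose centre contains $x$. If $S$ lies on $X$, we apply Proposition \ref{prop:restriction}. Otherwise let $\pi\colon X_0\to X$ extract $S$. Both $-S$ and $-(K_{X_0}+S)$ are $\pi$-ample. Put $D_0=\fl{\pi^*D}$. Then $(*)$ applies to $D_0-jS$ and $K_{X_0}-D_0-jS$ for all $j\ge0$. By Serre vanishing, $D_0$ and $K_{X_0}-D_0$ have no higher direct images. We conclude by Propositions \ref{prop:CM} and \ref{prop:restriction}.

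\smallskip
\emph{Step 2. Crossing a wall.} Let $(X,S+\Gamma)$ be $\Q$-factorial and plt, and let $g\colon X\to X'$ be a birational extremal contraction such that $S$ is $g$-ample. Assume that
\[
K_X+S+\Gamma\equiv_{X'}0,\qquad D\equiv_{X'}K_X+cS+\Delta,\qquad 0\le c\le1,\quad 0\le\Delta\le\Gamma.
\]
We claim that $Rg_*\cO_X(D)=\cO_{X'}(g_*D)$, and that the same holds on the flip if $g$ is small. Note that $K_X-D$ has the same form as $D$, with $1-c$ and $\Gamma-\Delta$ in place of $c$ and $\Delta$. Also, $S$ is birational to its image, and hence of Fano type over $X'$.

On the flip, $-S$ is relatively ample, and $(*)$ applies to $D-jS$ and $K_X-D-jS$ for $j\ge0$. This proves the claim there, and shows that $\cO_{X'}(g_*D)$ is Cohen-Macaulay. If $g$ is divisorial, this sheaf is Cohen-Macaulay by Step 1. In both cases it equals $g_*\cO_X(D)$, by (\ref{eq:push}) in the divisorial case.

On $X$, $(*)$ applies to $D+jS$ and $K_X-D+jS$ for $j\ge1$. So $R^ig_*$ vanishes on $D$ and $K_X-D$ for $i\ge2$. Localise at a generic point $\eta$ of the support of $R^1g_*\cO_X(D)$. It has codimension $r\ge3$, by vanishing for surfaces. Consider the exact sequence
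\[
H^1_{g^{-1}(\eta)}(\cO_X(D))\to(R^1g_*\cO_X(D))_\eta\to H^2_\eta(g_*\cO_X(D)).
\]
The last term vanishes by depth. The first is dual to $(R^{r-1}g_*\cO_X(K_X-D))_\eta=0$. This proves the claim.

\smallskip
\emph{Step 3. Removing copies of an lc place.} Let $f\colon X\to T$ be a contraction with $X$ $\Q$-factorial and $T$ affine. Suppose we are given:
\begin{itemize}
\item a klt pair $(X,\Delta)$ with $L=D-(K_X+\Delta)$ ample;
\item an lc pair $(X,B)$ with a unique lc place $S$, such that $K_X+B\sim_\Q0$ and $B\ge\Delta+A$ for a general ample $A$.
\end{itemize}
If $\dim T>0$, assume that the image of $S$ is a proper subset of $T$ containing a given point $z$. If $T$ is a point $z$, assume $(\mathrm R_d)$. We show that $R^if_*\cO_X(D)_z=0$ for $i>0$.

If $S$ is exceptional, extract it by $\pi\colon X_0\to X$. Choose $c\in[0,1)$ so that $D_0=K_{X_0}+cS+\pi^{-1}_*\Delta+\pi^*L$ is integral. Then $R\pi_*\cO_{X_0}(D_0)=\cO_X(D)$, as in Step 1. After renaming, in all cases $B=S+\Gamma$ and
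\[
D=K_X+cS+\Delta+L,\qquad 0\le c<1,
\]
where $\Gamma-\Delta$ is effective and big, and $L-tS$ is ample for small $t>0$. We can also find $\Gamma'\sim_\Q\Gamma$ which contains a general ample divisor and has $(X,S+\Gamma')$ plt. In the exceptional case this is because $\Gamma-\pi^*A$ is $\pi$-ample.

Run a $(K_X+\Gamma)$-MMP over $T$ with scaling of $L$, so that $L-tS$ stays nef as $t$ increases. Each step is $S$-positive. Hence $S$ is never contracted, and $\Gamma'$ shows that it remains of Fano type over $T$. As $t$ grows, we add its increase to $c$, so that $D=K_X+cS+\Delta+(L-tS)$. By Step 2, the steps of the MMP do not change $Rf_*\cO_X(D)$.

Whenever $c$ reaches $1$ while $L-tS$ is big, we replace $D$ by $D-S$ and $c$ by $0$. At such a time $(L-tS)|_S$ is big. Otherwise $S$ would be exceptional for the birational contraction defined by $L-tS$, although it is nef over the base of that contraction. By $(*)$, vanishing for $D-S$ implies vanishing for $D$.

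If $\dim T>0$, then $S$ is vertical, so the MMP ends with $-S$ semiample over $T$. On this model all the sheaves $\cQ(D-jS)$, $j\ge0$, have no higher direct images. Some $\cO_X(-mS)$ is generated by an ideal of $\cO_T$ vanishing at $z$. We conclude by the theorem on formal functions.

If $T$ is a point, we end with a Mori fibre space $X\to Z$ and $c>0$. Both $D-K_X\equiv_ZcS+\Delta$ and $-D\equiv_Z(1-c)S+\Gamma-\Delta$ are ample over $Z$. If $\dim Z>0$, all direct images of $\cO_X(D)$ vanish by $(\mathrm R_d)$. If $Z$ is a point, $(*)$ applies to $D+jS$ and $K_X-D+jS$ for $j\ge1$. So $H^i$ vanishes on $D$ and $K_X-D$ for $i\ge2$, and Serre duality gives $H^1(X,\cO_X(D))=0$.

\smallskip
\emph{Step 4. Vanishing.} We first treat the case $\dim T>0$, and then the projective case of the proposition. In the first case, adding a large vertical divisor gives a non-lc complement near any fibre. Interpolating between a klt and a non-lc complement, and breaking ties, gives the data of Step 3 in two situations.
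\begin{itemize}
\item $D$ is nef. Here we choose $B\ge A$ first, and put $\Delta=(1-\epsilon)(B-A)$.
\item $\dim T>0$, and both $D-(K_X+\Delta)$ and $-(K_X+\Delta)$ are ample for some klt pair $(X,\Delta)$.
\end{itemize}
For an arbitrary adjoint $D$, run a $D$-MMP over $T$. Each extremal contraction with a positive-dimensional base is of the second kind, and each flipped contraction is of the first. By (\ref{eq:push}), the birational steps preserve cohomology. So we are done if the MMP ends with $D$ nef, or with a Mori fibre space over a positive-dimensional base. Otherwise $\rho(X)=1$, the divisor $D-K_X$ is ample, and there is still a non-lc complement. Then Step 3 applies with $\Delta=0$.

\smallskip
\emph{Step 5. Proof of $(\mathrm C_d)$.} On a small $\Q$-factorialisation $X'\to X$, the divisors $D\equiv_XK_{X'}+\Delta-\Delta'$ and $K_{X'}-D\equiv_XK_{X'}+\Delta'$ are adjoint. Apply Step 1, $(\mathrm R_d)$, and Proposition \ref{prop:CM}.
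\end{proof}

\begin{corollary}\label{cor:invariance}
Let $X\dashrightarrow X'$ be a step of an MMP for a projective $\Q$-factorial dlt pair of dimension at most $d$. Suppose that $D\equiv K_X+\Theta$ is a Weil divisor, that $\Theta$ is big, and that $\Theta$ defines a klt pair on both $X$ and $X'$. Then $\cO(D)$ has naturally isomorphic cohomology on $X$ and $X'$.
\end{corollary}

\begin{proof}
Both varieties are of Fano type over the base of the contraction. Apply $(\mathrm R_d)$ and (\ref{eq:push}).
\end{proof}

\section{Boundedness of sources}

We keep the assumptions of Section 3 and also assume $(\mathrm B_d)$. All varieties are $k$-varieties of dimension at most $d$, or generic fibres of morphisms from these. Statements about boundedness refer to sequences, with $N$ fixed.

For a Calabi-Yau pair $(Y,B)$, consider the following condition.
\begin{itemize}
\item[(P)] $\ord_S(h)\le0$ for every lc place $S$ and every nonzero $h\in\cO(Y\setminus\Supp B)$.
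\end{itemize}
It holds if every member of $|-K_Y|_\Q$ is lc, as $B+\epsilon\operatorname{div}(h)$ is such a member.

\begin{theorem}\label{thm:sources}
Let $(Y,B)$ be a Calabi-Yau pair over $k$ satisfying \textup{(P)}, with $Y$ $\Q$-factorial and of Fano type. Let $L$ be semiample on an admissible model of $Y$, let $V$ be a source, and let $V\to T$ be the contraction defined by $L|_V$. Then $T$ is bounded, and $V$ has a bounded model with a bounded morphism to $T$.
\end{theorem}

Here a \emph{bounded model} of a Calabi-Yau pair is a smooth projective birational model $W$ such that the crepant sub-pair $(W,B)$ is snc and bounded. We will use two elementary facts about an snc sub-pair $(W,B)$ with coefficients at most one.
\begin{itemize}
\item[(F1)] If the centre of $E$ lies on a component with coefficient $b$, possibly $b=0$, then $a(E)\ge1-b$.
\item[(F2)] Over the klt locus there are only finitely many exceptional divisors with $a(E)\le1$, and they are extracted by blowing up strata.
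\end{itemize}

\subsection{Moving sources}
Let $g\colon X\to T$ be a morphism, and let $\Sigma$ be a connected component of a fibre. If $(X,B)$ is klt near $\Sigma$, its \emph{source along $\Sigma$} is $X$ itself. Otherwise, a source along $\Sigma$ is a source of an lc place $S$ along a connected component of the preimage of $\Sigma$ in $S$. The next lemma is \cite[Theorem 4.40]{Kol13} in characteristic zero.

\begin{lemma}\label{lem:link}
Any two sources of $(X,B)$ along $\Sigma$ are crepant birational over $T$.
\end{lemma}

\begin{proof}
We may assume that $g$ is a contraction, and that $X$ is a dlt model containing the first lc place of each source. By induction, each connected component of $S\cap\Sigma$, for $S$ a component of $\fl B$, has a well-defined source. If two of them meet, they share an lc place and hence a source. So we may assume that $\fl B\cap\Sigma$ is disconnected.

Run a $(K_X+\{B\})$-MMP over $T$, and note that $-\fl B\equiv K_X+\{B\}$. By $(\mathrm R_d)$, $R^1h_*\cO(-\fl B)=0$ for every birational contraction or flipped contraction $h$ that occurs. Hence the connected components of $\fl B\cap\Sigma$ are preserved. In particular, $-\fl B$ cannot become nef, and we end with a Mori fibre space $h\colon X\to Z$. The map $\fl B\to Z$ is surjective, so it has a disconnected fibre.

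If $Z$ is a point, then $X$ is a curve. In all cases $K_X+\fl B$ has no higher direct images, by $(\mathrm R_d)$ when $\dim Z>0$. By duality, $R^ih_*\cO(-\fl B)$ vanishes below the relative dimension and is torsion-free in that degree. Thus the relative dimension is one, and $h_*\cO_{\fl B}$ is torsion-free of rank two. It follows that each connected component of $\fl B\cap\Sigma$ meets the horizontal part of $\fl B$.

The normalisation of this horizontal part is generically a double cover of $Z$. Its involution permutes transitively the connected components of the preimage of $\Sigma$. The involution is crepant, because $(dx/x)^{\otimes N}$ has the same residue at $0$ and $\infty$. So all the components have the same source.
\end{proof}

\begin{lemma}\label{lem:move}
Let $L$ be semiample on a Calabi-Yau pair $(X,B)$, let $V$ be a source, and let $S$ be any lc place. Then there are a cut $L'$ of $L$, a source $V'$ of $S$, and a crepant birational map $V'\dashrightarrow V$ under which $L'|_{V'}\sim_\Q L|_V$.
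\end{lemma}

\begin{proof}
Follow the MMP which computes $L_t=P(L-tS)$, and let $g_t$ be the contraction defined by $L_t$. At $t=0$ and before each step, test whether the images of $V$ and $S$ under $g_t$ meet. Stop as soon as they do. Since $S$ is ample over the base of each extremal contraction, this happens at the latest at the final Mori fibre space. For the same reason, all earlier steps are isomorphisms near the image of $V$. So either $t=0$, or this image is still disjoint from $S$. In both cases $L_t|_V=L|_V$. Now apply Lemma \ref{lem:link} over a point of $g_t(V)\cap g_t(S)$.
\end{proof}

\begin{lemma}\label{lem:degree}
A Calabi-Yau pair $(X,B)$ over $K=H^0(X,\cO_X)$ has a source $V$ such that $[H^0(V,\cO_V):K]$ is bounded.
\end{lemma}

\begin{proof}
We may assume that $(X,B)$ is $\Q$-factorial and dlt, with $\fl B\ne0$. Then $(X,\{B\})$ is $1/N$-lc. Its MMP ends with a Mori fibre space, whose generic fibre is bounded by $(\mathrm B_d)$. Some component $S$ of $\fl B$ is horizontal. It has bounded degree on the generic fibre, as $S\le B\equiv-K_X$. This bounds the degree of the field of constants of $S$, and we continue with $S$.
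\end{proof}

\subsection{A canonical bundle formula}
Let $f\colon X\to F$ be a contraction from a Calabi-Yau pair. For a divisor $w$ over $F$, put
\[
a(w)=\inf_E\frac{a(E)}{e(E/w)},
\]
where $E$ runs over the divisors over $X$ lying above $w$, and $e$ is the ramification index. Let $B_F$ be the divisor with coefficients $1-a(w)$ on each model of $F$. It is effective on $F$ itself.

\begin{proposition}\label{prop:cbf}
Assume that the generic fibre of $f$ is klt and has a bounded model over $K(F)$.
\begin{enumerate}
\item Each infimum is attained with $e(E/w)$ bounded. There is a semiample divisor $J$ on a model of $F$ such that $K_F+B_F+J\sim_\Q0$ on all models.
\item If $F$ is bounded, then $B_F$ and $J$ are bounded, and $X$ has a bounded model with a bounded morphism to $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A family in characteristic zero.} Let $\LL$ be the ultraproduct of the fields $K(F)$. On the bounded model of the generic fibre we have $h^0(mB^-)=1$ for all $m$, by (F1). So over $\LL$ the boundary $B^+$ has a good minimal model $(G,B_G)$, which is a crepant klt Calabi-Yau pair. Fix a polarisation of $G$.

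The group $\Aut^0(G,B_G)$ is an abelian variety, and it maps isogenously onto the Albanese variety (\cite{Xu20}). Hence the polarised pair has a finite automorphism group, and algebraically equivalent polarisations differ by an automorphism. Let $\cM$ be a small dense open substack of the closure of this point in the moduli stack of polarised pairs over $\Q$. We may assume that $\cM$ is a gerbe with finite inertia over an affine variety.

By \cite{AK00}, after shrinking $\cM$ there is a finite \'etale cover $U\to\cM$ by a smooth variety with the following properties. The family over $U$ has a simultaneous log resolution. It also has a projective toroidal model $\mathcal W\to\overline U$ which is flat with reduced fibres. We may assume that the divisor of a rational relative $N$-form $\theta$ defining $B_G$ is toroidal.

The moduli divisor $\lambda$ of this family is semiample on a sufficiently high $\overline U$, by \cite[Theorem 1.5]{BFMT25}. It is big by \cite[Theorem 3.3]{Amb05}, since the family of pairs has maximal variation. Spread all this out over some $\Z[1/m]$. We obtain $\Spec K(F)\to\cM$. A component of the pullback of $U$ is an extension $K_1/K(F)$ of bounded degree, with a map $\phi\colon\Spec K_1\to U$. Its Galois closure has degree prime to $p$.

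\smallskip
\emph{Step 2. Proof of \textup{(1)}.} Let $w_1$ be a divisorial valuation of $K_1$, and pull $\mathcal W$ back to its valuation ring. The result is log smooth with reduced special fibre, and so is lc with respect to its toroidal boundary. Let $N\mu(w_1)$ be the least order of $\theta$, as a relative logarithmic form, along a component of the special fibre. This number is given by a piecewise linear function on the cone complex of $\overline U$, and the function is the same in all characteristics. After a subdivision it is linear, and in characteristic zero it defines $\lambda$. Thus $\mu(w_1)=(\phi^*\lambda)(w_1)$.

Write the $N$-form defining $B$ as $\theta\wedge\theta_1$, where $\theta_1$ is an $N$-form of $K_1$. For every divisor $E$ above $w_1$, log canonicity gives
\[
\frac{a(E)}{e(E/w_1)}\ge\mu(w_1)+1+\frac1N\ord_{w_1}\theta_1.
\]
Equality holds for some component of the special fibre, which has $e=1$. This proves (1) over $K_1$, with $J=\phi^*\lambda$. Since the extension is tame, $a(w_1)=e(w_1/w)a(w)$. So (1) holds for $F$, where $J$ is the norm of $\phi^*\lambda$ divided by $[K_1:K(F)]$.

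\smallskip
\emph{Step 3. Proof of \textup{(2)}.} The degree of $B_F+J_F\sim_\Q-K_F$ is bounded, and the coefficients of $B_F$ have bounded denominators. So $B_F$ is bounded. Moreover, $\phi^*\lambda$ has bounded degree on the normalisation $F_1$ of $F$ in $K_1$. The divisor $\lambda$ is big, and $\phi$ avoids any fixed proper closed subset of $U$. Hence the linear system defining $\phi\colon F_1\dashrightarrow\overline U$ has bounded degree. So does the union of the divisors of $F_1$ whose generic points do not map to $U$.

Suppose that $K_1/K(F)$ is ramified at a divisor of $F_1$ whose generic point maps to $U$, and let $w$ be its image in $F$. We claim that $w\subseteq\Supp B_F$. Over the corresponding valuation ring of the Galois closure, the family has klt reduction with a simultaneous log resolution, and the inertia group acts on it. The action on the special fibre is nontrivial. Otherwise inertia would fix $K_1$, because the diagonal of $U\times_\cM U$ is open and closed. The special fibre induces the only divisor $E$ which computes $a(w)$, and we have just shown that $e(E/w)>1$. If $a(w)=1$, then any divisor of $X$ above $w$ would compute $a(w)$, with $e=1$. This proves the claim.

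Thus $F_1\to F$ has bounded degree and bounded branch divisor. It is therefore bounded, by specialisation of the prime-to-$p$ fundamental group (\cite[XIII]{SGA1}). Hence $\phi$ and $J$ are bounded. The descent datum of $\phi$ is algebraic over $\KK(F)$, as $U\times_\cM U$ is finite over $U\times U$. Since $\LL/\KK(F)$ is regular, $(G,B_G)$ descends to $\KK(F)$. Finally, $\operatorname{div}\theta_1=-N(B_{F_1}+\phi^*\lambda)$ is bounded, and so $B$ is bounded on the resulting model of $X$.
\end{proof}

\subsection{Tame data}
A divisor on an admissible model need not descend to a crepant model on which a given fibration is a morphism. To pass to generic fibres, we use a more flexible notion.

\begin{definition}
A \emph{datum} consists of a Calabi-Yau pair $(X,B)$, taken up to crepant birational equivalence, a semiample divisor $L$ on an arbitrary model, and a set $\cD$ of divisors over $X$ with log discrepancy one.

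A \emph{tame divisor} is a sum $\sum a_jM_j$ of a bounded number of bounded semiample divisors $M_j$ on a bounded model, with arbitrary real coefficients $a_j\ge0$. A datum is \emph{tame} if there is a tame divisor $M\equiv L+R$, where $R\ge0$ is $\R$-Cartier on some model and $R(E)=0$ for all $E\in\cD$.

A \emph{restriction} of the datum to an lc place $S$ is a datum $(S,L'|_S,\cD')$, where $L'\le L$ is semiample and every $\Gamma\in\cD'$ satisfies the following condition. There is a model $X'$ on which $S$ is a divisor and $\Gamma$ is a divisor of $S$, such that near the generic point of $\Gamma$:
\begin{itemize}
\item $X'$ and $S$ are regular, and $L'$ descends to $X'$;
\item every prime divisor $E\ne S$ containing $\Gamma$ lies in $\cD$ and has $L'(E)=L(E)$.
\end{itemize}

Finally, by induction on the dimension, a datum is \emph{good} if it is klt and tame, or if it has an lc place $S$ such that all its restrictions to $S$ are good.
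\end{definition}

\begin{lemma}\label{lem:zariski}
Let $(W,\Phi)$ be a bounded snc sub-pair with $K_W+\Phi\sim_\Q0$. Let $P$ be an $\R$-divisor with bounded support, snc with $\Phi$, such that $\Phi^++sP$ is a boundary for some $s>0$. Suppose that $P\equiv L+R_0$, where $L$ is nef on some model and $R_0$ has effective trace on $W$. Then there is a tame divisor $M\equiv L+R$ with
\[
0\le R\le R_0+s^{-1}\Phi^-.
\]
\end{lemma}

\begin{proof}
We have $R_0\ge0$ by the negativity lemma. Put $\Psi=\Phi^++sP$, so that $K_W+\Psi\sim_\R\Phi^-+sP$ is pseudo-effective. Enlarge the support of $\Psi$ by a general, sufficiently ample bounded divisor $A$. Over $\KK$, the boundaries with this support and pseudo-effective log canonical divisor form a finite union of relatively open rational polytopes. Each polytope has a single good minimal model and a single Iitaka fibration (\cite[Theorem 3.4]{SC11}).

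The coefficient vector of $\Psi$ lies in this union. Otherwise $\Psi+tA$ lies on its pseudo-effective boundary for some $t>0$, and we may assume that it lies in a fixed polytope. General complete intersection curves in the fibres of the corresponding Iitaka fibration form a bounded covering family. The divisor $K_W+\Psi$ is negative on these curves, which is a contradiction.

So $\Psi$ lies in a fixed polytope, with good minimal model $W'$. Write $P+s^{-1}\Phi^-=M+E$, where $M$ is pulled back from $W'$ and $E\ge0$ is exceptional over $W'$. Then $M$ is a nonnegative combination of the semiample divisors attached to the vertices, so it is tame. Put $R=R_0+s^{-1}\Phi^--E\equiv M-L$. Its trace on $W'$ is effective and $-R$ is nef over $W'$, so $R\ge0$.
\end{proof}

\begin{lemma}\label{lem:tamegood}
A tame datum is good.
\end{lemma}

\begin{proof}
Let $M\equiv L+R$ on a bounded model $W$, and choose the $M_j$ general. If the datum is not klt, let $S$ be a component of $B$ on $W$ with coefficient one. By induction it suffices to show that every restriction $(S,L'|_S,\cD')$ is tame.

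Put $t=(R+L-L')(S)$. Apply Lemma \ref{lem:zariski} to $L'$, with $\Phi=B$ and $P=M-tS$. We obtain a tame divisor $M'\equiv L'+R'$ with
\[
0\le R'\le R+L-L'-tS+s^{-1}B^-.
\]
In particular $R'(S)=0$. Let $\Gamma\in\cD'$, with its model $X'$. By (F1), $R'$ vanishes along every divisor of $X'$ containing $\Gamma$. It is also nef over $X'$ near the generic point of $\Gamma$, so it vanishes over that point. Thus $R'|_S(\Gamma)=0$, and $M'|_S$ is the required tame divisor.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{prop:fibration}
Let $(X,L,\cD)$ be a datum, and let $f\colon X\to F$ be a contraction with $B\ge0$ on $X$ and $\dim F>0$. Let $H\ge0$ be an ample divisor on $F$ whose coefficients are bounded above. Assume that
\begin{itemize}
\item $\Supp f^*H\subseteq\Supp B$;
\item $(f^*H)(E)\ge1$ for every lc place $E$, and $(f^*H)(E)=0$ for every $E\in\cD$;
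\item the datum on the generic fibre, with the horizontal members of $\cD$, is tame.
\end{itemize}
Then $F$ is bounded and the datum is tame.
\end{proposition}

\begin{proof}
\emph{Step 1. The base.} The generic fibre is klt, so Proposition \ref{prop:cbf} applies. The nonzero numbers $a(w)$ are bounded away from zero. So is $H(w)$ when $a(w)=0$. Moreover $\Supp H\subseteq\Supp B_F$. Let $J'$ be a general member of $J$. For a small fixed $\delta>0$, the pair $(F,B_F-\delta H+J')$ is log Fano, and it is $\epsilon$-lc for a fixed $\epsilon>0$. Hence $F$ is bounded, and $X$ has a bounded model $W$ over a bounded resolution $\widetilde F$ of $F$.

Let $(G,B_G)$ be the klt model of the generic fibre over $\KK(F)$ constructed above, and let $\mathsf A=\Aut^0(G,B_G)$. We choose $W$ so that its generic fibre $\widetilde G$ is an $\mathsf A$-equivariant resolution of $G$. By (F2), we may assume that $W$ contains every divisor $E$ with $a(E)\le1$ and $(f^*H)(E)=0$.

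The pullback of $H$ to $\widetilde F$ has bounded support. Take its coefficients from one fixed member of the sequence. This gives a bounded divisor $H_0$ with the same support. It is nef and big over $\KK$, because it is so on one fibre of a spreading out. Write $H_0\sim_\Q A+C$, with $A$ general and ample, and $C$ effective and small. For a small fixed $\delta>0$,
\[
\Theta=B-\delta f^*(H_0-A-C)
\]
defines a bounded klt sub-pair with $K_W+\Theta\sim_\Q0$, which we may assume to be snc. Each component of $\Theta^-$ either lies in $B^-$, or lies over $H$ and has coefficient zero in $B$. All divisors of $X$ over $H$ lie in $B$. So by (F1), no divisor of $X$ has its centre in $\Theta^-$. Hence $\kappa(\Theta^-)=0$, both on $W$ and on $\widetilde G$.

\smallskip
\emph{Step 2. Bounding divisor classes.} Work over $\KK$. For small $s>0$, a good minimal model $\widehat X$ of $K_W+\Theta^++sf^*A\sim_\Q\Theta^-+sf^*A$ contracts $\Theta^-$. Its Iitaka fibration $\hat f\colon\widehat X\to\widehat F$ is birational to $f$. On $\widehat X$ we have
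\[
0\sim_\Q K_{\widehat X}+(\Theta-\delta f^*A)+\delta f^*A,
\]
where the last term is now the pullback of an ample divisor on $\widehat F$. By Koll\'ar's theorems (\cite[Chapter 10]{Kol95}), the sheaves $R^j\hat f_*\cO_{\widehat X}$ are torsion-free and have no higher cohomology. So $H^2(W,\cO_W)\to H^2(\widetilde G,\cO_{\widetilde G})$ is injective.

By the Lefschetz $(1,1)$-theorem, the kernel of the restriction from $H^2(W,\Q_\ell)$ to a general fibre is spanned by divisor classes. By smooth proper base change, the same divisors span it in characteristic $p$. Taking Galois averages, we find a fixed finite set of bounded divisors, numerically trivial on $\widetilde G$, which span all numerical classes on $W$ that are trivial on $\widetilde G$.

Likewise $H^2(\widetilde F,\cO_{\widetilde F})=0$, so $N^1(\widetilde F)$ is spanned by bounded divisors. Outside a bounded closed subset of $\widetilde F$, the map $f$ is flat with integral fibres. Hence the classes of vertical divisors on $W$ are spanned by a fixed finite set of bounded vertical divisors.

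\smallskip
\emph{Step 3. Translating $L$.} By assumption, $L_{\widetilde G}+R\equiv\sum a_jM_j$ on $\widetilde G$. Here $a_j>0$, the divisor $R\ge0$ contains no member of $\cD$, and the $M_j$ are effective divisors over $\LL$. As $\LL/\KK(F)$ is regular, we can specialise the $M_j$ and take norms. So we may assume that they are defined over $\KK(F)$, and that their closures in $W$ are bounded. Take closures, and put
\[
L^+=L_W+R,\qquad Q=L^+-\sum a_jM_j.
\]

We identify $\Pic^0(\widetilde G)$ with $\mathsf A^\vee$ up to isogeny, by restricting to orbits. The homomorphisms $\varphi_j\colon\mathsf A\to\mathsf A^\vee$, $\tau\mapsto\tau^*M_j-M_j$, are symmetric and positive semi-definite. Let $\mathsf A_0$ be the identity component of $\bigcap_j\ker\varphi_j$, and let $\mathsf J=\ker(\mathsf A^\vee\to\mathsf A_0^\vee)$. Then $\varphi=\sum a_j\varphi_j$ is positive definite on $\mathsf A/\mathsf A_0$. So it maps to $\mathsf J$ and has a right inverse in $\Hom(\mathsf J,\mathsf A)\otimes\R$.

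Up to $\R$-linear equivalence, $L^+$ and the $M_j$ are effective. They are numerically trivial on a general orbit of $\mathsf A_0$, and hence trivial there. Therefore $Q|_{\widetilde G}\in\mathsf J(K(F))\otimes\R$.

By Step 2, $Q$ is the sum of a numerically trivial divisor and a real combination of fixed bounded divisors. Apply a rational projector $\mathsf A^\vee\to\mathsf J$ to the restriction of this decomposition. The projector preserves restrictions of numerically trivial divisors on $W$. Indeed, a multiple of any homomorphism from a constant abelian variety to $\Pic^0(\widetilde G)$ is given by a line bundle on the product, and this extends over $W$. Using generators of $\Hom(\mathsf J,\mathsf A)$, we obtain fixed points $\tau_1,\dots,\tau_m\in\mathsf A(\KK(F))$ such that
\[
Q|_{\widetilde G}\sim_\R Q_0|_{\widetilde G}+\sum_lc_l\varphi(\tau_l),\qquad Q_0\equiv0,\quad c_l\in\R.
\]
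Put $\tau=-\sum\fl{c_l}\tau_l$. This point need not be bounded. On $\widetilde G$ we get
\[
\tau^*L^+-Q_0\sim_\R\sum_{j,l}\frac{a_j}m\Big((1-\{c_l\})M_j+\{c_l\}\,(m\tau_l)^*M_j\Big).
\]
The right-hand side is effective, and its closure in $W$ has bounded support. The map $\tau$ is a crepant birational automorphism of $X$ over $F$. So we may replace $L$, $R$ and $\cD$ by their pullbacks under $\tau$.

\smallskip
\emph{Step 4. Conclusion.} Now $L^+$ is numerically the sum of an effective divisor with bounded support and a vertical divisor. By Step 2, $L^+\equiv P=D-tf^*A$, where $t\ge0$ and $D\ge0$ has bounded support. After a bounded blow-up and a new general choice of $A$, Lemma \ref{lem:zariski} applies with $\Phi=\Theta$. Every member of $\cD$ is a divisor on $W$ which lies in neither $R$ nor $\Theta^-$. So the datum is tame.
\end{proof}

\subsection{Fibrations from regular functions}
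If $Y$ is $\Q$-factorial and of Fano type, then so is every $\Q$-factorial admissible model of $(Y,B)$. To see this, use the crepant transform of $(1-\epsilon)B+\epsilon\Theta$, where $\Theta$ is a klt complement on $Y$.

\begin{lemma}\label{lem:floor}
Let $(Y,B)$ satisfy \textup{(P)}, where $Y$ is $\Q$-factorial, of Fano type, and of positive dimension over $K=H^0(Y,\cO_Y)$. Then there is an admissible dlt model $Y'$ with the same divisors outside $B$, a contraction $f\colon Y'\to F$ with $\dim F>0$, and an ample divisor $H\ge0$ on $F$ with coefficients at most one, such that:
\begin{itemize}
\item $\Supp f^*H\subseteq\Supp B$;
\item $(f^*H)(E)\ge1$ for every vertical lc place $E$;
\item the generic fibre satisfies \textup{(P)}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA=\cO(Y\setminus\Supp B)$. For a finite set $\cS$ of lc places, let $\cA_\cS\subseteq\cA$ consist of the functions with no pole along $\cS$. As $B$ is big, $\cA\ne K$. Choose $\cS$ so that $\cA_\cS$ has the least positive transcendence degree.

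Let $E$ be an lc place. By (P), $\ord_E$ is trivial on $\cA_{\cS\cup\{E\}}$. By minimality, this algebra either equals $K$ or has the same transcendence degree as $\cA_\cS$. So either $\ord_E$ is trivial on $\cA_\cS$, or it is negative on all of $\cA_\cS\setminus K$. We call $E$ horizontal or vertical accordingly. If vertical places exist, fix $h_0\in\cA_\cS\setminus K$, and choose a vertical place $S$ which minimises the positive integer $-\ord_S(h_0)$.

Pass to a dlt modification containing $\cS$ and $S$, and let $B'=B-\sum_{E\in\cS}E$. If there are no vertical places, put $\Gamma=B'$. Otherwise put $\Gamma=S+c(B'-S)$ with $c\gg0$. A $\Gamma$-MMP contracts only components of $\Gamma$. It ends with $\Gamma=f^*H$, where $H$ is ample and $F\setminus\Supp H=\Spec\cA_\cS$.

In the second case, the ring $\bigoplus_{m,m'}H^0(mS+m'(B'-S))$ is finitely generated, and its elements with $m=0$ are constants. For $c\gg0$, every component of $B'-S$ is therefore fixed in $|\Gamma|_\Q$, and is contracted. So $f^*H=S$. Since $\operatorname{div}(h_0)-\ord_S(h_0)S\ge0$, every vertical $E$ satisfies
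\[
(f^*H)(E)\ge\frac{\ord_E(h_0)}{\ord_S(h_0)}\ge1.
\]
In both cases $f^*H\le B$, so the coefficients of $H$ are at most one. Let $Y'$ be a dlt modification of this model.

Finally, a function regular off $B$ on the generic fibre lies in $\cA$ after multiplication by a nonzero element of $\cA_\cS$. This gives (P) for the generic fibre.
\end{proof}

\begin{proposition}\label{prop:good}
Let $(Y,B)$ satisfy \textup{(P)}, with $Y$ $\Q$-factorial and of Fano type. Then every datum $(Y,L,\cD)$ such that $\cD$ consists of divisors of $Y\setminus\Supp B$ is good.

Moreover, let $f\colon Y'\to F$ be as in Lemma \ref{lem:floor}. By repeatedly taking horizontal lc places one reaches a pair $X$, with Stein factorisation $X\to F'\to F$, such that $F'$ and $\deg(F'/F)$ are bounded, and the generic fibre of $X\to F'$ is klt and has a bounded model.
\end{proposition}

\begin{proof}
We use induction on $\dim Y$, the case of a point being trivial. Take $f\colon Y'\to F$ from Lemma \ref{lem:floor}. By induction, the datum on the generic fibre is good.

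Consider any datum on a pair $X$ reached from $Y'$ through horizontal lc places. Suppose that $f^*H$ vanishes along its set of divisors, and that its generic fibre over $F$ is good. We prove that the datum is good by induction on $\dim X$.

Suppose first that the generic fibre is klt and tame. Then $\deg(F'/F)$ is bounded. By Lemma \ref{lem:monomial}, every lc place $E$ of $X$ has $(f^*H)(E)\ge1$. By adjunction, $\Supp f^*H\subseteq\Supp B$ on $X$. So Proposition \ref{prop:fibration} applies to $X\to F'$. Hence $F'$ is bounded and the datum is tame, so it is good by Lemma \ref{lem:tamegood}.

Otherwise, goodness of the generic fibre provides a horizontal lc place $S$. Let $(S,L'|_S,\cD')$ be a restriction, and let $\Gamma\in\cD'$, with its model $X'$. The functions in $\cO(F\setminus\Supp H)$ have no pole along any divisor of $X'$ containing $\Gamma$. So $X'\dashrightarrow F$ is defined at the generic point of $\Gamma$, and $(f^*H)(\Gamma)=0$. It follows that the generic fibre of this restriction is a restriction of the generic fibre, and hence is good. By induction, the restriction itself is good.

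Following this procedure until the first case occurs proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sources}]
To a semiample divisor $L$ on a Calabi-Yau pair $(X,B)$, attach the datum for which $\cD$ is the set of all divisors of $X\setminus\Supp B$. By Proposition \ref{prop:good}, it suffices to prove the conclusion whenever this datum is good. We use induction on $\dim X$.

If $(X,B)$ is not klt, let $S$ be the lc place provided by goodness. By Lemma \ref{lem:move}, we may replace $(V,L|_V)$ by $(V',L'|_{V'})$, where $V'$ is a source of $S$ and $L'$ is a cut of $L$. Realise $L'$ and $S$ on an admissible dlt model. Outside the different, this model is regular in codimension one along $S$. So the datum attached to $(S,L'|_S)$ is a restriction of the given one. It is therefore good, and induction applies.

If $(X,B)$ is klt, then $M\equiv L+R$ for a tame divisor $M$ on a bounded model $W$. By (F2), we may assume that $W$ contains all divisors of $X$. Let $R_B$ be the part of $R_W$ supported on $B^+$. Lemma \ref{lem:zariski}, with $\Phi=B$ and $P=M-R_B$, gives a tame divisor $M'\equiv L+R'$ with $R'\ge0$ exceptional over $X$. As $R'$ is nef over $X$, it is zero. Thus $L\equiv\sum a_jM_j'$ with $a_j>0$. So $L$ defines the same contraction as the bounded semiample divisor $\sum M_j'$.
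\end{proof}

\section{Proof of the main theorems}

We keep the assumptions of Section 4. Until the final subsection, $(Y,B)$ is a $d$-dimensional pair as in Theorem \ref{thm:sources}.

\begin{definition}
A \emph{face} of $(Y,B)$ is a Calabi-Yau pair $(X,B)$ with an ample divisor $L$ such that:
\begin{itemize}
\item $X$ is of klt type, and $\ce L-L\le B$;
\item $(X,B)$ is crepant birational to $Y$ or to an iterated lc place of $Y$;
\item every cut of $L$ is, up to $\Q$-linear equivalence, the restriction of a semiample divisor on an admissible model of $Y$.
\end{itemize}
For a big cut $M$ of $L$ on an admissible $\Q$-factorial dlt model $X'$, put
\[
H^i(M)=H^i(X',\cO_{X'}(K_{X'}+\ce M)).
\]
\end{definition}

This does not depend on $X'$. Indeed, $\ce M-M\le B$ defines a klt pair, so $K_{X'}+\ce M$ is adjoint. It has no higher direct images on the ample model of $M$, by Lemma \ref{lem:cuts}(2) and $(\mathrm R_d)$. Its direct image consists of the top forms $\omega$ with $\ord_E\omega+1+M(E)>0$ for all $E$. For the same reason, $H^i(M)$ can be computed on any model which is of Fano type over the ample model, and on which $\ce M-M$ is at most a klt boundary.

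\subsection{Comparing cuts}

\begin{lemma}\label{lem:compare}
Let $(X,L)$ be a face. Assume that $H^i(L')=0$ for $i>0$ for all faces $(X',L')$ of smaller dimension. Let $M$ be a big cut of $L$. Then $H^i(M)\to H^i(L)$ is surjective for $i\ge1$ and bijective for $i\ge2$.
\end{lemma}

\begin{proof}
Write $M=P(L-\Gamma)$ and subdivide the path $P(L-t\Gamma)$. It suffices to compare two big cuts $M_1\le M_0$ on the same admissible dlt model $X'$. Choose $G_0,G_1\ge0$ such that $M_0-G_0$ and $M_1-G_1$ are ample.

For a divisor $G$, let $G^b$ be its part supported on $\fl B$, and let $G^o=G-G^b$. For small $\eta>0$, a dlt modification of $(X',B+\eta G_0^o+\eta G_1^o)$ extracts only lc places of $(X',B)$. Replace $X'$ by it. Replace $G_0$ and $G_1$ by their pullbacks plus a small, effective, relatively anti-ample exceptional divisor. Let $M_s$ and $G_s$, for $s\in[0,1]$, be the linear interpolations, and put
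\[
L_s=M_s-\eta G_s^b=A_s+\eta G_s^o.
\]
Then $A_s=M_s-\eta G_s$ is ample, and $(X',B+\eta G_s^o)$ is dlt. For small $\eta$, the divisor $\ce{L_s}$ decreases from $\ce{M_0}$ to $\ce{M_1}$. After perturbing $G_0^b$ and $G_1^b$, it drops by one component of $\fl B$ at a time.

Suppose that it drops by $E$ at $s$, and put $D=K_{X'}+\ce{L_s}$. We must show that $\cQ(D+E)=\cO(D+E)/\cO(D)$ has no higher cohomology.

Let $A$ be a general member of $A_s$. Run an MMP for the dlt pair $(X',B+\eta G_s^o+A)$, whose log canonical class is $L_s$. It is an isomorphism at the generic point of each lc centre. It ends with an admissible dlt model $X''$, on which $L_s$ becomes a cut $L''$ of $L$. On each model,
\[
D+E\equiv K_{X'}+E+(\ce{L_s}-L_s)+\eta G_s^o+A,
\]
and this boundary is plt. Since $A$ is ample on $X'$, a small multiple of any components of $\fl B$ can be absorbed into $A$, on all these models at once. So Corollary \ref{cor:invariance} applies to both $D$ and $D+E$, and we may compute on $X''$.

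Let $g\colon X''\to\overline X$ be the contraction defined by $L''$. We have $-E\equiv_{\overline X}K_{X''}+B-E+\eta G_s^o+A$. By the same perturbation, $-E\sim_{\Q,\overline X}K_{X''}+\Theta$ with $(X'',E+\Theta)$ plt. Hence $R^1g_*\cO(-E)=0$. The divisor $L''|_E$ is big, since $A|_E$ is. It follows that $\overline E=g(E)$ is the ample model of $L''|_E$, and that it is of klt type.

The coefficient of $E$ in $L''$ is an integer, so we may assume that it is zero. By (\ref{eq:piece}),
\[
\cQ(D+E)=\cO_E(K_E+\ce{L''|_E}),\qquad \ce{L''|_E}-L''|_E\le\Diff_E(\ce{L''}-L'')\le B_E,
\]
and the middle divisor is a klt boundary. Sections of large multiples of $L''$ extend from $\overline E$ to $\overline X$. By Lemma \ref{lem:cuts}(1), $(\overline E,L''|_{\overline E})$ is a face. So $H^i(\cQ(D+E))=H^i(L''|_{\overline E})=0$ for $i>0$.
\end{proof}

\subsection{Minimal cuts}

\begin{lemma}\label{lem:base}
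Let $(X,B)$ be a $\Q$-factorial dlt Calabi-Yau pair, and let $g\colon X\to T$ be a contraction. Let $A$ and $H$ be $\Q$-Cartier divisors on $T$, with $A$ nef, $H\ge0$, and $A+H$ ample. Assume that $\{g^*A\}+g^*H\le B$, and that $g^*H$ is positive along every vertical lc place.

Let $V$ be reached through horizontal lc places, with Stein factorisation $V\to T'\to T$. Assume that $T'$ and $\deg(T'/T)$ are bounded, and that the generic fibre of $V\to T'$ is klt and has a bounded model. Then $H^i(T,\cO_T(\fl A))=0$ for $i>0$.
\end{lemma}

\begin{proof}
We may replace $H$ by a small positive multiple. Then the inequality $\{g^*A\}+g^*H\le B$ persists on dlt modifications. It also persists on a horizontal lc place $S$, because Proposition \ref{prop:restriction} gives
\[
\{g^*A|_S\}\le\Diff_S(0)+\{g^*A\}|_S.
\]
The condition on vertical lc places persists by Lemma \ref{lem:monomial}. The trace map splits $\cO_T(\fl A)$ off the corresponding sheaf on $T'$. So we may assume that $X=V$ and $T=T'$.

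Let $w$ be a prime divisor on $T$. Let $E\subset X$ be a divisor above it, with multiplicity $e$ and coefficient $b$ in $B$. Put $\alpha=\{A(w)\}$. Then $e\alpha\le e-1+\{e\alpha\}$ and $\{e\alpha\}+eH(w)\le b$. Hence
\[
\alpha+H(w)\le1-\frac{1-b}e\le1-a(w).
\]
That is, $\{A\}+H\le B_T$. By Proposition \ref{prop:cbf}, we can choose a bounded general member $J'$ of $J$. Then $\Delta=B_T-H+J'$ is a klt boundary with bounded support, and $A-(K_T+\Delta)\sim_\Q A+H$. Apply Lemma \ref{lem:DI}.
\end{proof}

\begin{proposition}\label{prop:faces}
Let $(X,L)$ be a face. If $\dim X<d$, then $H^i(L)=0$ for $i>0$. The same holds for $\dim X=d$, provided that $(\mathrm V_d)$ holds for those adjoint divisors $D$ on projective varieties for which $-D$ is numerically equivalent to an effective divisor.
\end{proposition}

\begin{proof}
We use induction on $\dim X$. Let $L_0=P(L-\Gamma)$ be a cut of least Iitaka dimension, and let $T$ be its ample model.

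No lc place $S$ is vertical over $T$. Otherwise the pseudo-effective threshold $\tau$ of $L_0-tS$ is positive. By minimality, $P(L_0-\tau S)$ has the same Iitaka dimension as $L_0$. Then $L_0-\tau S-cL_0$ is $\Q$-linearly equivalent to an effective divisor for some small $c>0$. This contradicts the definition of $\tau$.

For $s<1$ close to $1$, the big cuts $M=P(L-s\Gamma)$ and the cut $L_0$ lie on a fixed admissible dlt model $g\colon X'\to T$. The adjoint divisor $D=K_{X'}+\ce M$ does not depend on $s$. Letting $s\to1$, we get
\[
D+C\sim_\Q L_0\qquad\text{for some }0\le C\le B.
\]
By Lemma \ref{lem:compare}, it suffices to prove vanishing for $D$. By Lemma \ref{lem:cuts}(2), $X'$ is of Fano type over $T$. If $T$ is a point, we conclude by $(\mathrm V_{d-1})$ or by the extra assumption.

If $\dim T>0$, then $Rg_*\cO(D)=g_*\cO(D)$ by $(\mathrm R_d)$, and we may assume that this sheaf is nonzero. Then $C$ is vertical, and $D$ is linearly equivalent to a vertical divisor. After replacing $D$ by it, $D+C=g^*A$ for an ample divisor $A$. There are no vertical lc places, so $\fl C=0$. Thus $\{g^*A\}=C$ and $g_*\cO(D)=\cO_T(\fl A)$.

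Apply Lemma \ref{lem:degree} to the generic fibre of $g$. It gives $V\to T'\to T$ with $\deg(T'/T)$ bounded. By Lemma \ref{lem:monomial}, $V$ has no vertical lc places, so it is a source of $Y$. Since $(X,L)$ is a face, Theorem \ref{thm:sources} applies to the contraction $V\to T'$ defined by $L_0|_V$. We conclude by Lemma \ref{lem:base} with $H=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:KV}]
We prove by induction on $d\le n$ that $(\mathrm V_d)$ and $(\mathrm C_d)$ hold for $p\gg0$. The theorem follows by passing to a small $\Q$-factorialisation. Let $d\ge3$. By Proposition \ref{prop:relative}, only the projective case of $(\mathrm V_d)$ remains. It suffices to prove it for almost all members of an arbitrary sequence $(Y,D)$ with $p\to\infty$.

Choose $B$ on $Y$ as in $(\mathrm B_d)$(a). By Proposition \ref{prop:relative}, in each of the following cases we may assume that (P) holds.

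\smallskip
\emph{Case 1. $\rho(Y)=1$, and both $D-K_Y$ and $-D$ are ample.} Suppose first that $\fl B\ne0$. For $L=D-K_Y$ or $L=-D$, the pair $(Y,L+m\fl B)$ is a face, and $L$ is one of its cuts. By Lemma \ref{lem:compare}, Proposition \ref{prop:faces} and Serre vanishing, $H^i$ vanishes on $D$ and $K_Y-D$ for $i\ge2$. Serre duality gives $H^1(Y,\cO_Y(D))=0$.

If $(Y,B)$ is klt, then $Y$ is $1/N$-lc and Fano, hence bounded, and Lemma \ref{lem:DI} applies.

In the remaining case $\fl B=0$, and there is an exceptional lc place. Every component of $B$ is ample. Two distinct components would have ratio of multiplicities along that place equal to the ratio of their degrees, by (P). In particular, the place has positive multiplicity in each component. We treat this case together with Case 3 below.

\smallskip
\emph{Case 2. $D\equiv0$.} Then $D$ is $\Q$-principal, so it defines a divisor on every model. Let $\Theta$ be a klt complement on $Y$. On each model used to construct $f\colon Y'\to F$ in Lemma \ref{lem:floor},
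\[
\fl D\equiv K_Y+(1-\epsilon)B+\epsilon\Theta-\{D\}
\]
is adjoint for small $\epsilon>0$. By $(\mathrm R_d)$, we get $H^i(Y,\cO_Y(D))=H^i(F,f_*\cO_{Y'}(\fl D))$. If this sheaf is nonzero, then up to linear equivalence $D=f^*A$ with $A\sim_\Q0$, and the sheaf is $\cO_F(\fl A)$. The divisor $\{D\}$ is supported on $\fl B$. So Lemma \ref{lem:base} applies with a small multiple of $H$, by the last assertion of Proposition \ref{prop:good}.

\smallskip
\emph{Case 3. The general case.} Run a $D$-MMP. By Corollary \ref{cor:invariance} and $(\mathrm R_d)$, we may assume that $D$ is nef, or that we are in the remaining situation of Case 1. In the latter situation put $L=D-K_Y$, so that $(Y,L)$ is a face.

If $D$ is nef, run a $B$-MMP over its ample model. This preserves cohomology by Corollary \ref{cor:invariance}. Afterwards $L=D-K_Y-(1-\epsilon)B\sim_\Q D+\epsilon B$ is nef and big for small $\epsilon>0$, and its ample model is a face.

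In both situations $H^i(Y,\cO_Y(D))=H^i(L)$ for a $d$-dimensional face $(X,L)$. The proof of Proposition \ref{prop:faces} gives the required vanishing unless the minimal cut $L_0=P(L-\Gamma)$ is numerically trivial. In that event it reduces us to an adjoint divisor $D'\equiv-C$, with $C\ge0$, on a model $X'$ of Fano type. On $X'$, the big divisor $L_{X'}$ is numerically equivalent to $(L-L_0)_{X'}$, which is supported on $\fl B$. So $\fl B$ is big on $X'$.

If $C=0$, apply Case 2 to $X'$. Otherwise a $D'$-MMP ends with a Mori fibre space, on which $\fl B$ is still big. If its base has positive dimension, apply $(\mathrm R_d)$. If its base is a point, then $\fl B\ne0$, and the first part of Case 1 applies. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n\ge3$. For $p\gg0$, the preceding proof gives $(\mathrm V_{n-1})$ and $(\mathrm C_{n-1})$. Proposition \ref{prop:relative} then gives $(\mathrm R_n)$ and $(\mathrm C_n)$. This proves the assertions on Cohen-Macaulayness.

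Let $\pi\colon W\to X$ be a log resolution with reduced exceptional divisor $E$. A $(K_W+\pi_*^{-1}\Delta+(1-\epsilon)E)$-MMP over $X$ ends with a small $\Q$-factorialisation of $X$. Each contraction, each flipped contraction, and the final morphism to $X$ is of Fano type. On such a morphism the zero divisor is adjoint. By $(\mathrm R_n)$, we obtain $R\pi_*\cO_W=\cO_X$.
\end{proof}

\section{Applications and open problems}

\begin{corollary}
Assume $(\mathrm M_n)$ and $(\mathrm B_{n-1})$. The following hold in dimension at most $n$ and characteristic $p>p_0(n)$.
\begin{enumerate}
\item If $(X,S+\Delta)$ is plt and $S$ is prime, then $S$ is normal.
\item If $\pi\colon X\to X'$ is a projective birational morphism of varieties of klt type, then every lifting of $X$ to $W_m(k)$ induces a lifting of $\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) On a small $\Q$-factorialisation, the strict transform of $S$ is normal by Proposition \ref{prop:restriction}. Its ideal sheaf has no $R^1$ over $X$, by $(\mathrm R_n)$. Hence $S$ is normal.

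(2) By Theorem \ref{thm:main}, $R\pi_*\cO_X=\cO_{X'}$. Apply \cite[Proposition 2.13]{HW17}.
\end{proof}

The proof does not give an explicit value of $p_0(n)$. Yasuda's examples (\cite{Yas19}) show that it grows at least quadratically with $n$.

\begin{question}
Can $p_0(n)$ be taken to be a polynomial in $n$?
\end{question}

\end{document}
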